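# A short proof that maximal abelian ideals give minimal inversion complete sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that, in simply-laced type, every maximal abelian ideal of a Borel subalgebra yields a canonical minimal inversion complete set in the Weyl group. We prove this from textbook facts, using one short lemma and one induction from the highest root. We also recover his two descriptions of the essential roots.

## 1. Introduction

Let $\Delta$ be an irreducible simply-laced root system, with positive roots $\Delta^+$, simple roots $\Pi$, highest root $\theta$ and Weyl group $W$. The *inversion set* of $w\in W$ is
$$N(w)=\{\mu\in\Delta^+ : w\mu<0\}.$$
A set $F\subset W$ is a *minimal inversion complete set* (MICS) if the inversion sets of its elements cover $\Delta^+$ and no proper subset of $F$ has this property. A positive root is *essential* if it lies in $N(w)$ for exactly one $w\in F$. The set of essential roots is denoted by $\operatorname{Ess}(F)$.

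A set $I\subset\Delta^+$ is an *ideal* if it contains every root $\nu+\mu$ with $\nu\in I$ and $\mu\in\Delta^+$. It is *abelian* if no sum of two of its elements is a root.

**Theorem 1** (Panyushev [P3, Theorems 0.1 and 2.4]). *To every maximal abelian ideal $I$ there is attached a simple root $\alpha=\alpha(I)$ with the following properties.*

*(a) For each $\gamma\in I$ there is a unique shortest $w_\gamma\in W$ with $w_\gamma\gamma=-\alpha$. It satisfies*
$$N(w_\gamma)\cap I=\{\gamma\}.$$

*(b) The set $F_I=\{w_\gamma:\gamma\in I\}$ is a MICS, $|F_I|=|I|$, and $I\subset\operatorname{Ess}(F_I)$.*

### Previous work

Malvenuto, Möseneder Frajria, Orsina and Papi [MMOP] introduced MICS for finite reflection groups and built examples from particular abelian ideals, type by type. Panyushev [P3] found the uniform construction above. His is the only proof of Theorem 1 that I know of. It passes through seven intermediate results (1.1, 1.2, 1.4, 1.6 and 2.1–2.3 in [P3]) and relies on:

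- Peterson's encoding of abelian ideals in the affine Weyl group [K2], and the structure of the fibres of the rootlet map [P1];
- the theorem that every root of $I$ lies above $\alpha$ [P2, Theorem 3.5];
- the description of the maximal roots outside $I$ [P2, Theorem 4.7];
- the Fan–Stembridge characterisation of commutative elements [FS, Theorem 2.4].

### What is new

The new contribution is the proof in Section 2, which uses none of these results. Two changes make this possible.

First, we start from the ideal rather than from the simple root. The inversion set of $w_\theta$ can be written down directly from $I$, and $\alpha$ is then defined as $-w_\theta\theta$.

Second, the identity $N(w_\gamma)\cap I=\{\gamma\}$ serves as its own induction hypothesis. Existence and uniqueness of the shortest elements come out of the same induction.

Section 3 checks that our $\alpha$ and $w_\gamma$ are exactly those of [P3]. Section 4 recovers the other two theorems stated in the introduction of [P3]. Neither section is used in the proof of Theorem 1.

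### Standard facts

Normalise $(\mu,\mu)=2$ for all roots. The sum of two roots is then a root exactly when their inner product is $-1$. The only dominant root is $\theta$. Hence any positive root can be raised to $\theta$ by adding one simple root at a time, and every nonempty ideal contains $\theta$. Put
$$H=\{\mu\in\Delta:(\mu,\theta)=1\}.$$
Then $\Delta^+$ is the disjoint union of $\{\theta\}$, $H$, and the positive roots orthogonal to $\theta$. Two roots with sum $\theta$ both lie in $H$. If a sum of two elements of $H\cup\{\theta\}$ is a root, it is $\theta$.

Let $\mathfrak b$ be the Borel subalgebra of the corresponding complex simple Lie algebra $\mathfrak g$, and let $\mathfrak u$ be its nilradical. The map $J\mapsto\mathfrak g_J=\bigoplus_{\nu\in J}\mathfrak g_\nu$ identifies the ideals of $\Delta^+$ with the ideals of $\mathfrak b$ contained in $\mathfrak u$.

We use three facts about $W$ and its length function $\ell$.

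- **(W1)** We have $\ell(w)=|N(w)|$. For $\beta\in\Pi$ we have $\ell(ws_\beta)=\ell(w)\pm1$, with the minus sign exactly when $w\beta<0$ [H, §§1.6–1.7].
- **(W2)** The stabiliser $W_\theta$ of $\theta$ is generated by the $s_\beta$ with $\beta\in\Pi$ and $\beta\perp\theta$. Each coset $wW_\theta$ has a unique shortest element, characterised by sending all these $\beta$ to positive roots [H, §§1.10, 1.12].
- **(W3)** Call a subset of $\Delta^+$ *closed* if it contains every root that is a sum of two of its elements. A subset of $\Delta^+$ is an inversion set if and only if it and its complement are both closed. An element of $W$ is determined by its inversion set [K1, Proposition 5.10].

## 2. Proof of Theorem 1

Fix a maximal abelian ideal $I$.

**Lemma 2.** *For every $\mu\in\Delta^+\setminus I$ there is $\nu\in I\cap H$ such that $\mu+\nu$ is a root.*

*Proof.* Since $\theta$ is dominant, $J=\{\theta\}\cup(I\cap H)$ is an ideal. By the Jacobi identity, the centraliser of $\mathfrak g_J$ in $\mathfrak u$ is an ideal $\mathfrak g_Z$ of $\mathfrak b$, and $Z\supset I$. The lemma says that $Z=I$.

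Suppose not, and take $\mu\in Z\setminus I$ of greatest height. Then $\mathfrak g_I\oplus\mathfrak g_\mu$ is an ideal of $\mathfrak b$, and it is not abelian because $I$ is maximal. Its derived algebra $[\mathfrak g_\mu,\mathfrak g_I]$ is therefore a nonzero ideal of $\mathfrak b$, so it contains $\mathfrak g_\theta$. Thus $\mu+\nu=\theta$ for some $\nu\in I$. Then $\nu\in I\cap H$, which contradicts $\mu\in Z$. ∎

If $\mu\in H$, the root $\mu+\nu$ in the lemma must be $\theta$. As $I$ is abelian, we conclude:
$$\text{for each }\mu\in H,\text{ exactly one of }\mu\text{ and }\theta-\mu\text{ lies in }I. \tag{1}$$

We now prove (a) by downward induction on the height of $\gamma$.

**Step 1: the highest root.** The set
$$N=\{\theta\}\cup(H\setminus I)$$
is closed, since a root that is a sum of two of its elements can only be $\theta$. Its complement in $\Delta^+$ is
$$(I\setminus\{\theta\})\cup\{\mu\in\Delta^+:\mu\perp\theta\}.$$
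Suppose that two elements of the complement add up to a root. They are not both in $I$. If both are orthogonal to $\theta$, so is the sum. If one lies in $I$ and the other is orthogonal to $\theta$, the sum lies in $I\setminus\{\theta\}$. So the complement is closed too.

By (W3), $N=N(w)$ for a unique $w\in W$. Define
$$\alpha=\alpha(I):=-w\theta\in\Delta^+ .$$
This root is simple. Otherwise $\alpha=\xi+\eta$ with $\xi,\eta\in\Delta^+$. The roots $-w^{-1}\xi$ and $-w^{-1}\eta$ then have sum $\theta$, so they lie in $H$. Since $w$ makes them negative, both lie in $H\setminus I$, contradicting (1).

No root of $N$ is orthogonal to $\theta$. By (W2), $w_\theta:=w$ is the unique shortest element sending $\theta$ to $-\alpha$. Clearly $N(w_\theta)\cap I=\{\theta\}$.

**Step 2: descent.** Let $\gamma\in I\setminus\{\theta\}$. Choose $\beta\in\Pi$ with $(\gamma,\beta)=-1$, and put $s=s_\beta$. Then $\gamma'=s\gamma=\gamma+\beta$ lies in $I$. By induction, $w=w_{\gamma'}$ exists and $N(w)\cap I=\{\gamma'\}$. Hence
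$$w\beta=w\gamma'-w\gamma<0,\qquad\text{and so}\qquad \ell(ws)=\ell(w)-1 .$$

The element $ws$ sends $\gamma$ to $-\alpha$. If $v\neq ws$ does too, then $vs\ne w$ sends $\gamma'$ to $-\alpha$, so
$$\ell(v)\ge\ell(vs)-1>\ell(w)-1=\ell(ws).$$
Thus $w_\gamma=ws$ is the unique shortest element sending $\gamma$ to $-\alpha$.

It remains to show that $ws\nu>0$ for $\nu\in I\setminus\{\gamma\}$.

- If $s\nu\in I$, then $ws\nu>0$ because $s\nu\neq\gamma'$.
- If $s\nu\notin I$, then $\nu\neq\gamma'$, and $(\nu,\beta)>0$ because $I$ is an ideal. Hence $ws\nu=w\nu-(\nu,\beta)\,w\beta>0$.

This proves (a).

**Step 3: covering.** Let $\mu\in\Delta^+\setminus I$. By Lemma 2 there is $\nu\in I$ such that $\gamma=\mu+\nu$ is a root. For any such $\nu$ we have $\gamma\in I$, and (a) gives
$$w_\gamma\mu=w_\gamma\gamma-w_\gamma\nu<0. \tag{2}$$
Also by (a), each $\gamma\in I$ lies in $N(w_\gamma)$ and in no $N(w_{\gamma'})$ with $\gamma'\in I\setminus\{\gamma\}$. So the inversion sets cover $\Delta^+$, the $w_\gamma$ are distinct, none can be omitted, and every root of $I$ is essential. This proves (b) and completes the proof of Theorem 1. ∎

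*Credits.* The statements of Lemma 2 and (1) are [P3, Lemma 2.2] and [P2, Lemma 3.3]. Our proof of the lemma combines two known devices: adjoining a maximal root of a centraliser [P2, §4], and finding two roots with sum $\theta$ in a nonabelian ideal [P4, Lemma 2.1]. The set $H\setminus I$ is identified as an inversion set in [P3, Lemma 2.1] by means of the affine theory. The proof that $\alpha$ is simple is modelled on [P2, Proposition 1.1]. The use of (W3) to construct MICS comes from [MMOP], and Step 3 is the covering argument of [MMOP, §4] and [P3].

## 3. Agreement with Panyushev's construction

Panyushev labels $I$ by its *rootlet*, whose definition we recall. The affine Weyl group acts on the affine roots $\Delta+\mathbb Z\delta$, where $\delta$ is fixed and is orthogonal to all of them. The additional simple root is $\alpha_0=\delta-\theta$. If $\hat w$ is the element with inversion set $\{\delta-\nu:\nu\in I\}$, the rootlet of $I$ is $\hat w(2\delta-\theta)$ [P2, §1].

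For the maximal abelian ideal with rootlet $\alpha$, his MICS consists of the elements $s_\alpha w_{\gamma,\alpha}$. Here $w_{\gamma,\alpha}$ is the shortest element of $W$ sending $\gamma$ to $\alpha$. The next proposition shows that this MICS is $F_I$.

**Proposition 3.** *Let $\alpha=\alpha(I)$, and put $u_\gamma=s_\alpha w_\gamma$ for $\gamma\in I$.*

*(i) $u_\gamma$ is the unique shortest element sending $\gamma$ to $\alpha$. Moreover, $N(u_\gamma)=N(w_\gamma)\setminus\{\gamma\}$ and $\ell(u_\gamma)=\operatorname{ht}\gamma-1$.*

*(ii) The rootlet of $I$ is $\alpha$.*

*(iii) The map $I\mapsto\alpha(I)$ is a bijection from the maximal abelian ideals onto $\Pi$.*

Part (iii) is the known parametrisation [P1, Corollary 3.8]. We include its proof for completeness.

*Proof.* (i) The reflection $s_\alpha$ changes the sign of no roots except $\pm\alpha$. So if $v\gamma=\alpha$, then $N(s_\alpha v)=N(v)\sqcup\{\gamma\}$. Thus $v\mapsto s_\alpha v$ is a bijection from the elements sending $\gamma$ to $\alpha$ onto those sending $\gamma$ to $-\alpha$, and it raises length by one.

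For the length formula, note that $2\operatorname{ht}\theta=\sum_{\mu>0}(\mu,\theta)=2+|H|$. By (1), $\ell(w_\theta)=1+|H|/2=\operatorname{ht}\theta$. Step 2 lowers both length and height by one, so $\ell(w_\gamma)=\operatorname{ht}\gamma$.

(ii) Put $x=u_\theta s_{\alpha_0}$. Then $x(2\delta-\theta)=u_\theta\theta=\alpha$. For $\mu\in H$ we have $s_{\alpha_0}\mu=\delta-(\theta-\mu)$. Hence (i) and (1) give
$$N(x)=\{\alpha_0\}\cup s_{\alpha_0}(H\setminus I)=\{\delta-\nu:\nu\in I,\ (\nu,\theta)>0\}\subset N(\hat w).$$
Inclusion of inversion sets is the weak order [BB, Proposition 3.1.3]. So $\hat w$ is obtained from $x$ by left multiplications by simple reflections, each adding one inversion. Each such step equals right multiplication by the reflection in the added inversion. The added inversions are the $\delta-\nu$ with $\nu\in I$ and $\nu\perp\theta$, and their reflections fix $2\delta-\theta$. Therefore $\hat w(2\delta-\theta)=\alpha$.

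(iii) The root $\alpha(I)$ determines $w_\theta$, hence $I\cap H$, hence the set $Z=I$ in the proof of Lemma 2. So the map is injective.

Given $\alpha\in\Pi$, let $w$ be the shortest element with $w\theta=-\alpha$. For $\mu\in H$ we have $w\mu+w(\theta-\mu)=-\alpha$, so exactly one summand is positive. By (W2), $w$ inverts no positive root orthogonal to $\theta$. These two facts show that $\{\theta\}\cup(H\setminus N(w))$ is an abelian ideal. Any maximal abelian ideal $I$ containing it has $I\cap H=H\setminus N(w)$. Hence $w_\theta=w$ and $\alpha(I)=\alpha$. ∎

## 4. The essential roots in two cases

**Corollary 4** ([P3, Theorem 0.2]). *Let $\beta$ be a simple root orthogonal to $\theta$, and suppose that the ideal $I$ of all positive roots involving $\beta$ is abelian. Then $I$ is a maximal abelian ideal and $\operatorname{Ess}(F_I)=I$.*

*Proof.* For $\mu\in\Delta^+\setminus I$, let $a(\mu)$ be the number of $\nu\in I$ such that $\mu+\nu$ is a root. The subgroup generated by the simple reflections other than $s_\beta$ preserves $I$. It is transitive on the roots of each component of $\Pi\setminus\{\beta\}$, so it conjugates $\mu$ to a simple root $\mu'$ adjacent to $\beta$. Thus $a(\mu)=a(\mu')$.

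The choice $\nu=\beta$ shows that $a(\mu')\ge1$, so $I$ is maximal. Lemma 2 now supplies a choice $\nu\in H$, which differs from $\beta$. Hence $a(\mu)\ge2$, and by (2) the root $\mu$ is not essential. ∎

**Corollary 5** ([P3, Theorem 0.3]). *Suppose that $\theta$ is the fundamental weight corresponding to $\alpha=\alpha(I)$. Then $\operatorname{Ess}(F_I)=H\cup\{\theta\}$.*

*Proof.* Let $\gamma\in I\setminus\{\theta\}$, and apply a reduced word for $u_\gamma$ to $\gamma$, one letter at a time. The images stay positive because $\gamma\notin N(u_\gamma)$, so each letter lowers the height by at most one. There are $\operatorname{ht}\gamma-1$ letters, so each letter $s_\beta$ subtracts exactly $\beta$. Since $(\gamma-\alpha,\theta)\le0$, all these $\beta$ are orthogonal to $\theta$.

Therefore $u_\gamma$ fixes $\theta$ and preserves $H$. It follows that $\gamma\in H$ and
$$N(w_\gamma)\cap H=\{\gamma\}. \tag{3}$$
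So the roots of $H\setminus I$ are inverted by $w_\theta$ alone. Together with Theorem 1, this gives $H\cup\{\theta\}\subset\operatorname{Ess}(F_I)$.

Now let $\mu$ be a positive root orthogonal to $\theta$, and put $B=\{\gamma\in H:(\gamma,\mu)=1\}$. For $\gamma\in B\cap I$ we have $\gamma-\mu\in H$, so (3) gives
$$w_\gamma\mu=w_\gamma\gamma-w_\gamma(\gamma-\mu)<0.$$
As in [P3], statement (1) shows that $\gamma\mapsto(\theta-\gamma)+\mu$ injects $B\setminus I$ into $B\cap I$. To see that $\mu$ is not essential, it therefore suffices to prove that $|B|\ge3$.

Conjugating $\mu$ by $W_\theta$ does not change $|B|$, so we may assume that $\mu$ is the highest root of a component of $\Pi\setminus\{\alpha\}$. Then $(\mu,\alpha)=-1$, and $(\mu,\beta)\ge0$ for every other simple root $\beta$. Raise $\mu+\alpha\in B$ to $\theta$ by adding simple roots. The root $\alpha$ is added at the last step and only then, so all terms before $\theta$ lie in $B$. The first of these is $\mu+\alpha$ and the last is $\theta-\alpha$. They are orthogonal, hence neither equal nor consecutive. Thus $|B|\ge3$. ∎
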